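```latex
\documentclass[11pt]{article}

\usepackage[titletoc,title]{appendix}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem*{remark*}{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\be}{\mathbb{E}}

\begin{document}

\title{A Fractional Plank Cover Requires Width $2/n$\\ in Every Even Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S\subseteq[0,1]^n$ be a convex set touching all facets of the cube. How small can $\sum_i\int f_i$ be, if $f_1,\ldots,f_n$ are nonnegative functions with $\sum_i f_i(x_i)\geq 1$ throughout $S$? Aharoni, Holzman, Krivelevich and Meshulam proved a lower bound of $1/n$, and conjectured that the answer is $2/n$. We prove their conjecture for every even $n$. For odd $n$ we prove a lower bound of $2/n-O(\log(n)/n^3)$.
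\end{abstract}

\section{Introduction}
Let $n\geq 2$, and call a convex set $S\subseteq[0,1]^n$ \emph{inscribed} if it meets each of the $2n$ facets of the cube. A \emph{fractional plank cover} of $S$ is a sequence of measurable functions $f_1,\ldots,f_n\colon[0,1]\to[0,\infty)$ satisfying
\begin{equation}\label{eq:cover}
	\sum_{i=1}^n f_i(x_i)\geq 1\qquad\text{for all }x\in S,
\end{equation}
and its \emph{width} is $\sum_i\int_0^1 f_i$. Denote by $W(n)$ the infimum of the width over all inscribed sets and all their covers.\footnote{The cube is only a normalization. Suppose planks in $n$ directions cover a convex body, of any dimension, at least $r$ times. The $n$ linear forms, suitably rescaled, map the body onto an inscribed set. Hence the relative widths of the planks sum to at least $r\cdot W(n)$.}

When the $f_i$ are indicator functions, the assertion that the width is at least $1$ is the affine plank conjecture of Bang~\cite{Bang51}. It was proved by Ball~\cite{Ball91} for centrally symmetric sets, and by Gardner~\cite{Gar88} for $n=2$ (see also~\cite{CW26}). In general, Bakaev and Yehudayoff~\cite{BY26} recently gave the bound $2/(1+\sqrt n)$.

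The fractional problem was studied by Aharoni, Holzman, Krivelevich and Meshulam~\cite{AHKM02}. Fractional covers can be much cheaper. For example, the simplex $\{x\in[0,1]^n\mid\sum_i x_i=1\}$ is covered by the functions $f_i(u)=\max(2/n-u,0)$, whose total integral is $2/n$. Thus $W(n)\leq 2/n$. The authors of~\cite{AHKM02} showed that $W(n)\geq 1/n$, and conjectured that $W(n)=2/n$. This value would follow from Bang's conjecture, through the rounding theorem of Lov\'asz~\cite{Lov75} for $n$-partite hypergraphs, but rounding the bound of~\cite{BY26} gives only the order $n^{-3/2}$. We know of no earlier improvement on $1/n$ for general $n$. Our result is the following.

\begin{theorem}\label{thm:main}
	If $n$ is even, then
	\[
		W(n)=\frac{2}{n}.
	\]
	If $n$ is odd, then $W(n)\geq 2/(n+1)$, and also
	\[
		W(n)\geq\frac{2}{n}-O\left(\frac{\log(n)}{n^3}\right).
	\]
\end{theorem}

For odd $n$ the theorem falls short of the conjecture, by a factor of $1-O(\log(n)/n^2)$; in particular, $n=3$ remains open. The method comes from Klein's lower bound for slicing the edges of the hypercube~\cite{Klein23}. We combine it with Gardner's planar theorem~\cite{Gar88}.

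\subsection{Proof overview}\label{ssec:overview}
Suppose $X$ is a random point of $S$, and each coordinate of $X$ has density at most $\rho$. Taking the expectation of~\eqref{eq:cover} at $X$ shows that every cover has width at least $1/\rho$.

\paragraph{Example of the simplex.}
The first candidate for $X$ is a uniformly random point. In the simplex above, each of its coordinates has density $(n-1)(1-u)^{n-2}$, which peaks at $n-1$. This is about twice what we can afford. In fact, a nonnegative variable with mean $1/n$ and density at most $n/2$ must be uniform on $[0,2/n]$. So in this example there is no room for any loss.

\begin{question*}
	Does every inscribed set contain a random point whose coordinates all have density at most $n/2$?
\end{question*}

\paragraph{One summand for each linear form.}
Klein~\cite{Klein23} needs a random point that avoids several given hyperplanes. He takes a sum of independent random vectors, assigned to the different normals. Once all other summands are fixed, the summand assigned to a normal still makes the corresponding linear form uniform on an interval. The effect of the other summands on that form is an independent shift, and it never has to be estimated.

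The same reasoning applies here. Let the $i$'th summand be uniform on a chord of $S$ joining the facets $\{x_i=0\}$ and $\{x_i=1\}$. The average of the $n$ summands lies in $S$ by convexity, and its coordinates have density at most $n$. This recovers the bound $1/n$.

\paragraph{The distribution.}
The missing factor of $2$ comes from letting each summand serve two coordinates. By Gardner's theorem, $S$ contains a random point in which any two prescribed coordinates are both uniform on $[0,1]$. For even $n$ we split the coordinates into $n/2$ pairs, and average $n/2$ independent points of this kind. All densities are then at most $n/2$.

\paragraph{The unpaired coordinate.}
For odd $n$, a separate summand for the last coordinate would have weight about $2/n$, while only $1/n$ is available. We therefore give it a \emph{random} weight, roughly uniform on $[0,2/n]$, and let it pull the point toward one of the facets $\{x_n=0\}$, $\{x_n=1\}$. The paired coordinates essentially pay for the mean of this weight. The right probabilities for the two facets depend on the value that $x_n$ receives from the other summands. This value is either sharply concentrated, so that we can choose the probabilities in advance, or so dispersed that one facet suffices.

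\paragraph{Organization.}
Sections~\ref{ssec:spread}--\ref{ssec:pairs} construct the distribution and settle the even case. Section~\ref{ssec:dichotomy} gives the dichotomy just described, and Section~\ref{ssec:odd} applies it to the unpaired coordinate. Appendix~\ref{app:standard} proves Gardner's theorem in the form we use.

\section{Proof}
Fix an inscribed set $S$. For every $i$, choose points $a^i,b^i\in S$ whose $i$'th coordinates are $0$ and $1$ respectively. All our random points lie in the convex hull of these $2n$ points. We write $|B|$ for the Lebesgue measure of $B$, and $\log$ for the natural logarithm.

\subsection{Spread random variables}\label{ssec:spread}

\begin{definition}[Spread Variable]\label{def:spread}
	A real random variable $\xi$ is \emph{$\rho$-spread on an event $G$} if every Borel set $B\subseteq\reals$ satisfies
	\[
		\Pr[G\wedge(\xi\in B)]\leq\rho|B|.
	\]
	It is \emph{$\rho$-spread} if this holds with $G$ the entire probability space.
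\end{definition}

Spread points bound the width of covers from below.

\begin{claim}\label{clm:dual}
	Let $X$ be a random point of $S$, all of whose coordinates are $\rho$-spread on $G$. Then every fractional plank cover of $S$ has width at least $\Pr[G]/\rho$.
\end{claim}
\begin{proof}
	Increasing each $f_i$ on a null set, we may assume it is Borel (allowing the value $+\infty$). By~\eqref{eq:cover},
	\[
		\Pr[G]\leq\sum_{i=1}^n\be\left[\mathbf{1}_G\cdot f_i(X_i)\right]\leq\rho\sum_{i=1}^n\int_0^1 f_i.\qedhere
	\]
\end{proof}

The next claim is the reason that different summands do not interfere with each other.

\begin{claim}\label{clm:affine}
	Suppose $\xi$ is $\rho$-spread. Let $(\theta,\eta)$ be a pair of real random variables, independent of $\xi$, with $\theta>0$. Then $\theta\xi+\eta$ is $\rho\be[1/\theta]$-spread.
\end{claim}
\begin{proof}
	Conditioned on $(\theta,\eta)$, the event $\theta\xi+\eta\in B$ places $\xi$ in a fixed set of measure $|B|/\theta$. Its conditional probability is thus at most $\rho|B|/\theta$. Now average over $(\theta,\eta)$.
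\end{proof}

\subsection{A random point spread in all coordinates}\label{ssec:pairs}
We use the following form of Gardner's theorem. An explicit construction is given in Appendix~\ref{app:standard}.

\begin{lemma}[Gardner~\cite{Gar88}]\label{lem:gardner}
	For any $i\neq j$, there is a random point in the convex hull of $a^i,b^i,a^j,b^j$ whose $i$'th and $j$'th coordinates are each uniform on $[0,1]$.
\end{lemma}

The lemma says nothing about the remaining coordinates, and they may even be constant.

\begin{definition}[The Random Average]\label{def:average}
	Let $I_1,\ldots,I_k$ be disjoint subsets of $[n]$, each of size one or two. Let $Y^{(1)},\ldots,Y^{(k)}$ be independent random points of $S$, such that $Y^{(r)}_i$ is uniform on $[0,1]$ for every $i\in I_r$. For $|I_r|=2$ such a point is given by Lemma~\ref{lem:gardner}, and for $I_r=\{i\}$ we take a uniform point of the segment $[a^i,b^i]$. Define
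	\[
		Y=\frac{1}{k}\sum_{r=1}^k Y^{(r)}.
	\]
\end{definition}

\begin{proposition}\label{prop:average}
	The point $Y$ lies in $S$, and $Y_i$ is $k$-spread for every $i\in I_1\cup\cdots\cup I_k$.
\end{proposition}
\begin{proof}
	The first assertion holds because $S$ is convex. For $i\in I_r$, write
	\[
		Y_i=\frac{1}{k}Y^{(r)}_i+\frac{1}{k}\sum_{r'\neq r}Y^{(r')}_i.
	\]
	The variable $Y^{(r)}_i$ is $1$-spread and is independent of the last sum, so Claim~\ref{clm:affine} applies with $\theta=1/k$.
\end{proof}

\begin{corollary}[First part of Theorem~\ref{thm:main}]\label{cor:even}
	For every $n\geq 2$ we have $W(n)\geq 1/\lceil n/2\rceil$. In particular, $W(n)=2/n$ for even $n$, and $W(n)\geq 2/(n+1)$ for odd $n$.
\end{corollary}
\begin{proof}
	Partition $[n]$ into $k=\lceil n/2\rceil$ sets of size at most two, and apply Claim~\ref{clm:dual} to the point $Y$ of Proposition~\ref{prop:average}. The matching upper bound for even $n$ is the cover of the simplex from the introduction.
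\end{proof}

\subsection{Concentration or anti-concentration}\label{ssec:dichotomy}
From now on $n=2k+1$ is odd and larger than a suitable absolute constant; smaller values of $n$ are absorbed by the $O(\cdot)$ in Theorem~\ref{thm:main}. Set
\begin{equation}\label{eq:params}
	\eps=\frac{4\log(n)}{k},\qquad \ell=\frac{2(1+8\eps)}{n}.
\end{equation}
We may assume $\eps\leq 1/8$, and hence $\ell\leq 2/k\leq 1/2$.

We recall three standard inequalities.

\begin{claim}[See~\cite{BLM13,She10}]\label{clm:standard}
	Let $T$ be a sum of $k$ independent random variables with values in $[0,1]$, and let $s^2$ be its variance. For every $y>0$,
	\begin{align}
		\Pr[T-\be T>y]&\leq\exp(-2y^2/k),\label{eq:hoeffding}\\
		\Pr[|T-\be T|>y]&\leq 2\exp\left(-\frac{y^2}{2s^2+2y/3}\right).\label{eq:bernstein}
	\end{align}
	If $s>0$, then the distribution function of $(T-\be T)/s$ is everywhere within $1/s$ of the standard normal distribution function.
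\end{claim}
These are the inequalities of Hoeffding, Bernstein and Berry--Esseen. The last holds with constant less than $1$, and here the absolute third moments of the centered summands add up to at most $s^2$.

\begin{lemma}\label{lem:dichotomy}
	Let $V$ be the average of $k$ independent random variables with values in $[0,1]$. At least one of the following holds.
	\begin{enumerate}
		\item\label{it:dispersed} Every interval of length $\ell$ contains $V$ with probability at most $1/4$.
		\item\label{it:concentrated} $\Pr[|V-\be V|>\eps]\leq 2/n^4$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $T=kV$, and let $s^2$ be its variance. Suppose first that $s\geq 12$. By the Berry--Esseen inequality, an interval of length $k\ell\leq 2$ contains $T$ with probability at most
	\[
		\frac{2}{s\sqrt{2\pi}}+\frac{2}{s}\leq\frac{3}{s}\leq\frac14.
	\]
	If instead $s<12$, apply~\eqref{eq:bernstein} with $y=k\eps=4\log(n)$. For large $n$ we have $2s^2+2y/3\leq y$, so the right hand side is at most $2e^{-y}=2/n^4$.
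\end{proof}

\subsection{Spreading the unpaired coordinate}\label{ssec:odd}
Let $Y$ be as in Definition~\ref{def:average}, with $I_r=\{2r-1,2r\}$ for $r=1,\ldots,k$. Write $V=Y_n$ and $c=\be V$. Reflecting the $n$'th coordinate and exchanging $a^n$ with $b^n$ if necessary, we assume $c\leq 1/2$.

\begin{definition}[The Random Pull]\label{def:pull}
	Let $q\in[0,1]$. Let $t$ be uniform on $[0,\ell]$, and let $Z$ equal $a^n$ with probability $q$ and $b^n$ with probability $1-q$, where $Y,t,Z$ are independent. Define
	\[
		X=(1-t)Y+tZ\in S.
	\]
\end{definition}

The following proposition is what remains to be shown.

\begin{proposition}\label{prop:odd}
	There are a number $q\in[0,1]$ and an event $G$ with $\Pr[G]\geq 1-2/n^4$, such that all coordinates of $X$ are $\rho$-spread on $G$, where
	\[
		\rho=\frac n2+4\eps+\frac4k.
	\]
\end{proposition}

\begin{corollary}[Second part of Theorem~\ref{thm:main}]
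	For odd $n$ we have $W(n)\geq 2/n-O(\log(n)/n^3)$.
\end{corollary}
\begin{proof}
	By Claim~\ref{clm:dual} and Proposition~\ref{prop:odd}, every cover of $S$ has width at least
	\[
		\frac{1-2/n^4}{n/2+O(\log(n)/n)}=\frac2n-O\left(\frac{\log(n)}{n^3}\right).\qedhere
	\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:odd}]
	We treat the paired coordinates first. Their bound holds for every $q$ and $G$.

	\medskip\noindent\textbf{The coordinates $i<n$.}
	Here $X_i=(1-t)Y_i+tZ_i$. The variable $Y_i$ is $k$-spread by Proposition~\ref{prop:average}, and is independent of $(t,Z)$. By Claim~\ref{clm:affine}, $X_i$ is $k\be[1/(1-t)]$-spread. Since $1/(1-t)\leq 1+t+2t^2$ for $0\leq t\leq 1/2$, we get from~\eqref{eq:params} that
	\[
		k\be\left[\frac{1}{1-t}\right]\leq k+\frac{k\ell}{2}+k\ell^2\leq k+\frac12+4\eps+\frac4k=\rho.
	\]

	For the last coordinate, condition on $V=v$. The value of $X_n$ is then
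	\begin{equation}\label{eq:conditional}
		\begin{cases}
			\text{uniform on }[v,\ v+\ell(1-v)]&\text{with probability }1-q,\\
			\text{uniform on }[v-\ell v,\ v]&\text{with probability }q.
		\end{cases}
	\end{equation}
	We choose $q$ and $G$ so that $X_n$ is $(1+8\eps)/\ell$-spread on $G$. This suffices, as $(1+8\eps)/\ell=n/2$. The variable $V$ is the average of the independent variables $Y^{(r)}_n\in[0,1]$, so Lemma~\ref{lem:dichotomy} leaves two cases.

	\medskip\noindent\textbf{The coordinate $n$, when $V$ is dispersed.}
	Suppose item~\ref{it:dispersed} of the lemma holds. Take $q=0$ and $G=\{V\leq 3/4\}$. Since $c\leq 1/2$, inequality~\eqref{eq:hoeffding} gives $\Pr[\neg G]\leq e^{-k/8}\leq 2/n^4$.

	For $v\leq 3/4$, the first interval in~\eqref{eq:conditional} has length at least $\ell/4$ and is contained in $[v,v+\ell]$. Therefore, for every Borel set $B$,
	\[
		\Pr[G\wedge(X_n\in B)]\leq\frac4\ell\be\big|B\cap[V,V+\ell]\big|
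		=\frac4\ell\int_B\Pr[u-\ell\leq V\leq u]\,du\leq\frac{|B|}{\ell}.
	\]

	\medskip\noindent\textbf{The coordinate $n$, when $V$ is concentrated.}
	Suppose item~\ref{it:concentrated} holds. Take $q=\max(c-\eps,0)$ and $G=\{|V-c|\leq\eps\}$, so that $\Pr[\neg G]\leq 2/n^4$. Every value $v$ that $V$ takes on $G$ satisfies
	\[
		q\leq v\leq q+2\eps,\qquad 1-v\geq\frac12-\eps\geq\frac14.
	\]
	On the first interval in~\eqref{eq:conditional}, the conditional density of $X_n$ is
	\[
		\frac{1-q}{\ell(1-v)}=\frac1\ell\left(1+\frac{v-q}{1-v}\right)\leq\frac{1+8\eps}{\ell}.
	\]
	The second interval is used only if $q>0$. In that case $v\geq q>0$, and the density on it is $q/(\ell v)\leq 1/\ell$. The two intervals share only an endpoint, so the conditional distribution is $(1+8\eps)/\ell$-spread. Averaging over these values of $v$ completes the proof.
\end{proof}

\begin{remark*}
	The remaining gap reduces to a question in three dimensions. Suppose every inscribed subset of $[0,1]^3$ contains a random point with $3/2$-spread coordinates. For odd $n$, use such a point for three of the coordinates, with weight $3/n$, and use Lemma~\ref{lem:gardner} for the other $(n-3)/2$ pairs, each with weight $2/n$. By Claim~\ref{clm:affine}, all coordinates of the weighted sum are $n/2$-spread, which would give $W(n)=2/n$. We do not know whether this three-dimensional statement is true.
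\end{remark*}

\begin{appendices}
\section{Proof of a standard fact}\label{app:standard}

\begin{proof}[Proof of Lemma~\ref{lem:gardner}]
	Project to the coordinates $i$ and $j$. The points $a^i,b^i,a^j,b^j$ become
	\[
		L=(0,\alpha),\qquad R=(1,\beta),\qquad D=(\gamma,0),\qquad U=(\delta,1),
	\]
	with $\alpha,\beta,\gamma,\delta\in[0,1]$. We put a nonnegative mass on each of the six segments joining these points, distributed uniformly along the segment, so that both marginals are uniform on $[0,1]$. The same masses on the corresponding segments in $\reals^n$ then define the required random point.

	It is enough to treat $\alpha,\beta,\gamma,\delta\in(0,1)$ with $\alpha\neq\beta$ and $\gamma\neq\delta$. For other parameters, approximate them by such ones and pass to a subsequence along which the six masses converge. The measures converge weakly, so the marginals stay uniform. Reflecting the second coordinate if necessary, we also assume $\gamma<\delta$.

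	Write the masses as
	\[
	\begin{array}{lll}
		LD\colon\ \alpha\gamma s_1, & LU\colon\ (1-\alpha)\delta s_2, & LR\colon\ e,\\[2pt]
		RD\colon\ \beta(1-\gamma)s_3, & RU\colon\ (1-\beta)(1-\delta)s_4, & DU\colon\ g.
	\end{array}
	\]
	The density of the first coordinate is constant on each of $(0,\gamma)$, $(\gamma,\delta)$ and $(\delta,1)$. It equals $1$ on all three precisely when
	\begin{equation}\label{eq:first}
	\begin{gathered}
		\alpha s_1+(1-\alpha)s_2=\beta s_3+(1-\beta)s_4=1-e,\\
		g=(\delta-\gamma)(\alpha s_1-\beta s_3).
	\end{gathered}
	\end{equation}
	In particular, \eqref{eq:first} makes the total mass $1$. The density of the second coordinate is constant on the three intervals determined by $\alpha$ and $\beta$. It equals $1$ on the two outer ones precisely when
	\begin{equation}\label{eq:second}
		\gamma s_1+(1-\gamma)s_3=\delta s_2+(1-\delta)s_4=1-g,
	\end{equation}
	and then the total mass forces it to be $1$ on the middle one. It remains to find a nonnegative solution of~\eqref{eq:first} and~\eqref{eq:second}.

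	\medskip\noindent\textbf{Case $\alpha>\beta$.}
	Let $s=1/(1+(\alpha-\beta)(\delta-\gamma))\in(0,1)$. Then $s_1=s_2=s_3=s_4=s$ and $e=g=1-s$ is a solution.

	\medskip\noindent\textbf{Case $\alpha<\beta$.}
	Exchanging the two coordinates exchanges $(\alpha,\beta)$ with $(\gamma,\delta)$, and preserves the assumptions of this case. We may thus assume
	\begin{equation}\label{eq:odds}
		\beta\gamma(1-\alpha)(1-\delta)\geq\alpha\delta(1-\beta)(1-\gamma).
	\end{equation}
	Let $A=\beta\gamma+\alpha(1-\gamma)$ and $B=(1-\beta)\delta+(1-\alpha)(1-\delta)$, and take
	\[
		s_1=\frac{\beta}{A},\qquad s_3=\frac{\alpha}{A},\qquad s_2=\frac{1-\beta}{B},\qquad s_4=\frac{1-\alpha}{B},\qquad g=0.
	\]
	Then~\eqref{eq:second} holds, and~\eqref{eq:first} holds with
	\[
		e=1-\frac{\alpha\beta}{A}-\frac{(1-\alpha)(1-\beta)}{B}
		=(\beta-\alpha)\left(\frac{\beta\gamma}{A}-\frac{(1-\beta)\delta}{B}\right).
	\]
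	The last factor is nonnegative by~\eqref{eq:odds}.
\end{proof}
\end{appendices}

\end{document}
```

Erratum for the source above: in the table of masses in Appendix A, the entry for $LU$ contains a typing error and should read $(1-\alpha)\delta s_2$.
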